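\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,dsfont}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Optimal thickness of inhomogeneous plates: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article concerns the minimisation of the first eigenvalue of a hinged plate with respect to its thickness. Davoli, Mazari, and Stefanelli proved that a two-valued optimal thickness exists in every bounded $\mathscr C^2$ domain. We give an elementary proof of their theorem: after passing to an adjoint operator, the problem amounts to maximising a norm on a compact subset of $L^2$. As complements, we recover their optimal thickness for a circular plate and, when the eigenvalue is non-negative, their stability result for a density-dependent thickness, with an explicit threshold.
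\end{abstract}

\maketitle

\section{Introduction}

How the fundamental frequency of a vibrating body depends on the distribution of its materials is a classical question of optimal design. When the unknown is a mass density, optimal configurations exist and are described by level sets of an eigenfunction; see \cite{Chanillo,CoxMcLaughlin} for membranes and \cite{Anedda,Colasuonno} for plates. When the unknown is the leading coefficient of the operator, the eigenvalue is no longer weakly-$\ast$ continuous. For $-\nabla\cdot(D\nabla)$ this leads to relaxation \cite{CoxLipton} and, in general, to non-existence \cite{CasadoDiaz}. Davoli, Mazari, and Stefanelli \cite{DMS} showed that hinged plates behave differently. Our purpose is to give a simpler proof of this fact.

Let $\Omega\subset\R^2$ be a bounded domain with $\mathscr C^2$ boundary, and set $X:=W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$. The first eigenvalue of a plate of \emph{thickness} $D$ is
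\begin{equation}\label{eq:mu}
\mu(D):=\inf_{u\in X,\ u\neq0}\frac{\int_\Omega D(\Delta u)^2}{\int_\Omega u^2},
\end{equation}
and it is to be minimised over
\begin{equation}
\mathcal N(\Omega):=\Big\{D\in L^\infty(\Omega)\ :\ 1\le D\le1+\beta_0,\ \int_\Omega D=D_0\Big\}.
\end{equation}

The main existence theorem of \cite{DMS}, Theorem \ref{th:exist} below, provides a minimiser with values in $\{1,1+\beta_0\}$. The only earlier proof we know is the original one.\footnote{Numbered references to \cite{DMS}, and comments on its proofs, concern the arXiv version.} It reduces the problem to two-valued thicknesses by concavity, and compactifies the class of their reciprocals through the rearrangement theory of \cite{Alvino}. It then passes to the limit in the eigenvalue equation, identifying the limit by positivity of the eigenfunction. Finally, it differentiates the eigenvalue and uses optimality conditions to exclude intermediate values.

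None of these steps is needed here. We write $1/\mu(D)$ as the maximum of $\int_\Omega z^2/D$ over a compact set of functions $z$ which does not depend on $D$. For fixed $z$, a pointwise inequality gives a two-valued best thickness, so that only a maximisation in $z$ remains. No limit of thicknesses is taken, and the eigenvalue equation is not used.

The ingredients have a history. The reciprocal $1/D$ and the bending moment $-D\Delta u$, whose role is played by $z$, appear in \cite[Lemma 4.3]{DMS}. For static loads, they underlie the duality method of Sprekels and Tiba \cite{SprekelsTiba}; see also \cite{Deckelnick}. Optimising the coefficient for a frozen test function is standard for composite membranes \cite{Chanillo,CoxMcLaughlin}, and our pointwise inequality is a variant of the bathtub principle \cite[Theorem 1.14]{LiebLoss}. Our contribution is to observe that, after taking an adjoint, these elementary devices suffice.

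We also revisit the two results of \cite{DMS} on circular plates. Theorem \ref{th:ball}, on the optimal thickness, follows at once from the dual formula and Talenti's inequality, which is used as in \cite{Anedda,DMS}. Theorem \ref{th:stab}, on coupled thickness and density, follows from an exact identity. Unlike the first two theorems, it carries a hypothesis which is absent from the statement in \cite{DMS}.

Section \ref{sec:setting} contains the statements. Sections \ref{sec:prelim} and \ref{sec:exist} form the complete proof of the existence theorem. The complements are proved in Sections \ref{sec:ball} and \ref{sec:stab}, and Section \ref{sec:con} discusses the scope of the method.

\section{Mathematical setting and results}\label{sec:setting}

Inequalities between functions hold almost everywhere. We write $\|\cdot\|$ both for the norm of $L^2(\Omega)$ and for the corresponding operator norm.

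\subsection{Optimisation with respect to the thickness}
Let $\beta_0>0$ and $V:=(D_0-\Vol(\Omega))/\beta_0$. We assume that $0<V<\Vol(\Omega)$, for otherwise $\mathcal N(\Omega)$ is empty or consists of one of the constants $1$ and $1+\beta_0$. A thickness is \emph{bang-bang} if it equals $1+\beta_0\mathds 1_\omega$ for a measurable set $\omega\subset\Omega$.

\begin{theorem}[Existence, {\cite[Theorem 2.1]{DMS}}]\label{th:exist}
Let $\Omega\subset\R^2$ be a bounded domain with $\mathscr C^2$ boundary. Then $\mu$ attains its infimum over $\mathcal N(\Omega)$ at a bang-bang thickness $D^*=1+\beta_0\mathds 1_{\omega^*}$. Moreover, every minimiser is bang-bang.
\end{theorem}

For a circular plate, the thick region can be placed along the boundary.

\begin{theorem}[Circular plates, {\cite[Theorem 2.2]{DMS}}]\label{th:ball}
Let $\Omega=\B(0;R)$, and let $\mathbb A=\{r_0<|x|<R\}$ have volume $V$. Then $\overline D_\#:=1+\beta_0\mathds 1_{\mathbb A}$ minimises $\mu$ over $\mathcal N(\Omega)$.
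\end{theorem}

\subsection{Density-dependent thickness}
Let $\Omega=\B(0;R)$ and $0<\rho_0<\Vol(\Omega)$. Denote by $\mathcal M(\Omega)$ the set of measurable \emph{densities} $\rho$ with $0\le\rho\le1$ and $\int_\Omega\rho=\rho_0$. For $\alpha\ge0$, put
\begin{equation}\label{eq:lambda}
\lambda_\alpha(\rho):=\inf_{u\in X,\ u\neq0}\frac{\int_\Omega(1+\alpha\rho)(\Delta u)^2-\int_\Omega\rho u^2}{\int_\Omega u^2}.
\end{equation}
Let $\rho^*$ be the characteristic function of the centred ball of volume $\rho_0$. With $j$ the first positive zero of the Bessel function $J_0$, set
\[
\eta_1:=\mu(1)=\frac{j^4}{R^4},\qquad C_\alpha:=\frac{R^2}{4}(1+\alpha)\big(1+(1+\alpha)\eta_1\big).
\]

\begin{theorem}[Stability among radial densities]\label{th:stab}
Assume that $\lambda_0(\rho^*)\ge0$. If $\alpha\geq 0$ satisfies $\alpha C_\alpha^2\le1+\alpha$, as all small $\alpha$ do, then $\lambda_\alpha(\rho^*)\le\lambda_\alpha(\rho)$ for every radially symmetric $\rho\in\mathcal M(\Omega)$.
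\end{theorem}

Since $\lambda_0(\rho^*)\ge\eta_1-1$, the sign hypothesis holds, for example, when $R\le j$. Theorem 2.3 of \cite{DMS} is stated without it. Its proof, however, relies on the positivity of eigenfunctions, which is derived in \cite[Lemma 3.2]{DMS} by lowering the numerator in \eqref{eq:lambda} and raising the denominator. That comparison is conclusive only for a non-negative quotient. We make no claim about the case $\lambda_0(\rho^*)<0$. This issue does not affect Theorems \ref{th:exist} and \ref{th:ball}.

\section{Preliminary technical results}\label{sec:prelim}

We use two standard facts on the Dirichlet Laplacian \cite[Chapter 8]{GT}. First, $-\Delta:X\to L^2(\Omega)$ is an isomorphism. Its inverse $G$, viewed as an operator on $L^2(\Omega)$, is self-adjoint by Green's formula and compact by Rellich's theorem. As the closed unit ball of $L^2(\Omega)$ is weakly compact, the set
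\[
K:=\{Gf\ :\ \|f\|\le1\}
\]
is therefore compact in $L^2(\Omega)$. Second, by the maximum principle, $Gf>0$ whenever $f\ge0$ and $f\not\equiv0$. In particular, $|Gf|\le G|f|$ for all $f\in L^2(\Omega)$.

\begin{lemma}[Dual formula]\label{le:dual}
For every $D\in\mathcal N(\Omega)$,
\begin{equation}\label{eq:dual}
\frac1{\mu(D)}=\max_{z\in K}\int_\Omega\frac{z^2}{D}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:dual}]
The map $h\mapsto u=G(D^{-1/2}h)$ is a bijection from $L^2(\Omega)$ onto $X$, and $\int_\Omega D(\Delta u)^2=\|h\|^2$. Since an operator and its adjoint have the same norm, \eqref{eq:mu} gives
\[
\frac1{\mu(D)}=\|G\circ D^{-1/2}\|^2=\|D^{-1/2}\circ G\|^2=\sup_{\|f\|\le1}\int_\Omega\frac{(Gf)^2}{D},
\]
where $D^{-1/2}$ acts by multiplication. The supremum is attained because $K$ is compact.
\end{proof}

We next maximise the same integral with respect to $D$.

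\begin{lemma}[Best thickness for fixed $z$]\label{le:bath}
For every $z\in L^2(\Omega)$, the map $D\mapsto\int_\Omega z^2/D$ has a bang-bang maximiser $D_z$ in $\mathcal N(\Omega)$. If $z>0$, all its maximisers are bang-bang.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:bath}]
Let $t:=\inf\{s\ge0:\Vol(\{z^2\le s\})\ge V\}$. Then $\Vol(\{z^2<t\})\le V\le\Vol(\{z^2\le t\})$, so there is a set $\omega$ of volume $V$ with $\{z^2<t\}\subset\omega\subset\{z^2\le t\}$. Put $D_z:=1+\beta_0\mathds 1_\omega\in\mathcal N(\Omega)$. For every $D\in\mathcal N(\Omega)$,
\begin{equation}\label{eq:point}
\frac{z^2}{D_z}-\frac{z^2}{D}=\frac{z^2}{DD_z}\,(D-D_z)\ \ge\ \frac{t}{1+\beta_0}\,(D-D_z).
\end{equation}
Indeed, on $\omega$ we have $z^2\le t$, $DD_z\ge1+\beta_0$, and $D\le D_z$, while outside $\omega$ all three inequalities are reversed. The right-hand side of \eqref{eq:point} has integral zero, so $D_z$ is a maximiser.

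If $z>0$, then $t>0$ because $V>0$. In this case \eqref{eq:point} is strict on $\{1<D<1+\beta_0\}$, where $DD_z\ne1+\beta_0$ and $D\neq D_z$. For a maximiser $D$, this set must thus be negligible.
\end{proof}

\section{Proof of Theorem \ref{th:exist}}\label{sec:exist}

For $z\in L^2(\Omega)$, define
\[
N(z):=\sup_{D\in\mathcal N(\Omega)}\|D^{-1/2}z\|.
\]
Since $D\geq1$, this is a supremum of $1$-Lipschitz functions of $z$. Hence $N$ is continuous, and it attains its maximum over the compact set $K$ at some $z^*$. Let $D^*:=D_{z^*}$ be the bang-bang thickness given by Lemma \ref{le:bath}. For every $D\in\mathcal N(\Omega)$, two applications of Lemma \ref{le:dual} yield
\[
\frac1{\mu(D)}\le\max_{z\in K}N(z)^2=N(z^*)^2=\int_\Omega\frac{(z^*)^2}{D^*}\le\frac1{\mu(D^*)}.
\]
Thus $D^*$ is a minimiser.

Now let $D$ be any minimiser, and let $z=Gf$ attain the maximum in \eqref{eq:dual}. Replacing $f$ by $|f|$, we may assume that $z>0$. For every $E\in\mathcal N(\Omega)$,
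\[
\int_\Omega\frac{z^2}{E}\le\frac1{\mu(E)}\le\frac1{\mu(D)}=\int_\Omega\frac{z^2}{D},
\]
so $D$ is bang-bang by Lemma \ref{le:bath}. \qed

\section{Proof of Theorem \ref{th:ball}}\label{sec:ball}

From now on $\Omega=\B(0;R)$. For $f\ge0$, let $f^\#$ be the radial non-increasing function on $\Omega$ equimeasurable with $f$. For non-negative $m\in L^\infty(\Omega)$ and $g\in L^1(\Omega)$, the Hardy--Littlewood inequality \cite[Theorem 3.4]{LiebLoss} states that $\int_\Omega mg\le\int_\Omega m^\#g^\#$. For non-negative $f\in L^2(\Omega)$, Talenti's inequality \cite[Theorem 1]{Talenti} states that $(Gf)^\#\le G(f^\#)$. Together with $|Gf|\le G|f|$, they give
\begin{equation}\label{eq:rearr}
\int_\Omega m\,(Gf)^2\le\int_\Omega m^\#\,\big(G(|f|^\#)\big)^2\qquad\text{for all }f\in L^2(\Omega).
\end{equation}

Let $D^*$ be a bang-bang minimiser, so that $(1/D^*)^\#=1/\overline D_\#$. Apply \eqref{eq:rearr} with $m=1/D^*$ and take the supremum over $\|f\|\le1$. As $f$ and $|f|^\#$ have the same norm, Lemma \ref{le:dual} gives $1/\mu(D^*)\le1/\mu(\overline D_\#)$. \qed

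\section{Proof of Theorem \ref{th:stab}}\label{sec:stab}

Write $B_r:=\B(0;r)$ for $0<r<R$. If $f\in L^2(\Omega)$ is radial, so is $Gf$, and
\begin{equation}\label{eq:radial}
-2\pi r\,(Gf)'(r)=\int_{B_r}f.
\end{equation}
If $\psi$ is bounded, radial and non-increasing and $0\le\varphi\le1$, then $(\mathds 1_{B_r}-\varphi)(\psi-\psi(r))\ge0$, whence
\begin{equation}\label{eq:tub}
\int_\Omega(\mathds 1_{B_r}-\varphi)\,\psi\ge\psi(r)\Big(\Vol(B_r)-\int_\Omega\varphi\Big).
\end{equation}
Fix a radial $\rho\in\mathcal M(\Omega)$, and set $D:=1+\alpha\rho$ and $\lambda:=\lambda_\alpha(\rho)$.

\smallskip
\emph{Step 1: a monotone eigenfunction.} For $v\in X$, the function $w:=G(|\Delta v|^\#)$ is non-negative, radial and non-increasing. By \eqref{eq:rearr}, \eqref{eq:tub}, and $\lambda_0(\rho^*)\ge0$,
\[
\int_\Omega\rho v^2\le\int_\Omega\rho^\#w^2\le\int_\Omega\rho^*w^2\le\int_\Omega(\Delta w)^2=\int_\Omega(\Delta v)^2.
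\]
Hence $\lambda\ge0$. From \eqref{eq:lambda} we also have $\lambda\le(1+\alpha)\eta_1$.

The quadratic form $q(v):=\int_\Omega D(\Delta v)^2-\int_\Omega(\lambda+\rho)v^2$ is non-negative on $X$. Its zero set is a closed, rotation-invariant subspace, which contains some $v\ne0$ because the embedding $X\subset L^2(\Omega)$ is compact. As in \cite[Lemma 3.2]{DMS}, we pass to $G|\Delta v|\ge|v|$, which is again a zero of $q$ since $\lambda+\rho\ge0$. Averaging it over rotations gives a radial $u>0$ with $q(u)=0$ and $z:=-D\Delta u\ge0$. The Euler--Lagrange equation, tested with $Gh$, reads $\int_\Omega zh=\int_\Omega(\lambda+\rho)u\,Gh$ for all $h\in L^2(\Omega)$. Therefore
\begin{equation}\label{eq:system}
u=G(z/D),\qquad z=G\big((\lambda+\rho)u\big).
\end{equation}
Both functions lie in $X\subset\mathscr C(\overline\Omega)$, vanish at $r=R$, and are non-increasing by \eqref{eq:radial}.

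\smallskip
\emph{Step 2: comparison of $z$ with $u$.} Since $G1=(R^2-|x|^2)/4$, the function $\varphi:=4R^{-2}G\mathds 1_{B_r}$ satisfies $0\le\varphi\le1$ and $\int_\Omega\varphi=4R^{-2}\int_{B_r}G1\le\Vol(B_r)$. Using $u\le Gz$ and then \eqref{eq:tub}, we find
\[
\int_{B_r}u\le\int_{B_r}Gz=\frac{R^2}4\int_\Omega\varphi z\le\frac{R^2}4\int_{B_r}z .
\]
It follows that $\int_{B_r}(\lambda+\rho)u\le C_\alpha\int_{B_r}z/D$. By \eqref{eq:radial}, \eqref{eq:system}, and an integration from $r$ to $R$,
\begin{equation}\label{eq:compare}
0\le-z'\le-C_\alpha u',\qquad0\le z\le C_\alpha u.
\end{equation}

\smallskip
\emph{Step 3: an identity for the difference of the eigenvalues.} Let $D_*,\lambda_*,u_*,z_*$ be the same objects for $\rho^*$. From \eqref{eq:system} and the symmetry of $G$,
\[
\int_\Omega(\lambda+\rho)uu_*=\int_\Omega\frac{zz_*}{D_*},\qquad
\int_\Omega(\lambda_*+\rho^*)uu_*=\int_\Omega\frac{zz_*}{D}.
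\]
Set $\psi:=uu_*-\frac{\alpha}{1+\alpha}zz_*$, a bilinear version of the switch function of \cite[Section 6]{DMS}. Subtracting the two equalities, we obtain
\[
(\lambda-\lambda_*)\int_\Omega uu_*=\int_\Omega(\rho^*-\rho)\Big(uu_*-\frac{\alpha zz_*}{DD_*}\Big)\ge\int_\Omega(\rho^*-\rho)\,\psi.
\]
The inequality holds because $\rho^*\ge\rho$ and $DD_*\ge1+\alpha$ on $\{\rho^*=1\}$, while both relations are reversed elsewhere. By \eqref{eq:compare} and the product rule, $0\le-(zz_*)'\le-C_\alpha^2(uu_*)'$. Thus $\psi$ is non-increasing when $\alpha C_\alpha^2\le1+\alpha$, and the last integral is then non-negative by \eqref{eq:tub}. Since $\int_\Omega uu_*>0$, we conclude that $\lambda\ge\lambda_*$. \qed

\section{Conclusion}\label{sec:con}

The existence of a bang-bang optimal thickness rests on one property of the hinged plate: $-\Delta$ maps $X$ bijectively \emph{onto} $L^2(\Omega)$, with an inverse that is compact on $L^2(\Omega)$. In particular, Sections \ref{sec:prelim} and \ref{sec:exist} apply unchanged in any dimension.

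This also explains the contrast with two-phase conductors. In dimension at least two, gradients fill only a proper subspace of the square-integrable vector fields. Multiplication by $D^{-1/2}$ does not preserve that subspace, so the substitution in Lemma \ref{le:dual} is unavailable.

\begin{thebibliography}{99}

\bibitem{Alvino} A.~Alvino, P.-L.~Lions, and G.~Trombetti, \emph{On optimization problems with prescribed rearrangements}, Nonlinear Anal. 13 (1989), 185--220.

\bibitem{Anedda} C.~Anedda, F.~Cuccu, and G.~Porru, \emph{Minimization of the first eigenvalue in problems involving the bi-Laplacian}, Rev. Mat. Teor. Apl. 16 (2009), 127--136.

\bibitem{CasadoDiaz} J.~Casado-D\'iaz, \emph{A characterization result for the existence of a two-phase material minimizing the first eigenvalue}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1215--1226.

\bibitem{Chanillo} S.~Chanillo, D.~Grieser, M.~Imai, K.~Kurata, and I.~Ohnishi, \emph{Symmetry breaking and other phenomena in the optimization of eigenvalues for composite membranes}, Comm. Math. Phys. 214 (2000), 315--337.

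\bibitem{Colasuonno} F.~Colasuonno and E.~Vecchi, \emph{Symmetry in the composite plate problem}, Commun. Contemp. Math. 21 (2019), 1850019.

\bibitem{CoxLipton} S.~Cox and R.~Lipton, \emph{Extremal eigenvalue problems for two-phase conductors}, Arch. Rational Mech. Anal. 136 (1996), 101--117.

\bibitem{CoxMcLaughlin} S.~Cox and J.~R.~McLaughlin, \emph{Extremal eigenvalue problems for composite membranes, I and II}, Appl. Math. Optim. 22 (1990), 153--167 and 169--187.

\bibitem{DMS} E.~Davoli, I.~Mazari, and U.~Stefanelli, \emph{Spectral optimization of inhomogeneous plates}, SIAM J. Control Optim. 61 (2023), 852--871; arXiv:2107.11207.

\bibitem{Deckelnick} K.~Deckelnick, M.~Hinze, and T.~Jordan, \emph{An optimal shape design problem for plates}, arXiv:1506.03369.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

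\bibitem{LiebLoss} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{SprekelsTiba} J.~Sprekels and D.~Tiba, \emph{A duality approach in the optimization of beams and plates}, SIAM J. Control Optim. 37 (1998/99), 486--501.

\bibitem{Talenti} G.~Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\end{thebibliography}

\end{document}
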